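\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ms}{\operatorname{ms}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\diag}{\operatorname{diag}}

\title{Reverse decomposition of unipotents without inverses: Normal subsemigroups of general linear groups}
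\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $R$ be a commutative ring, $n\geq 3$ and $\sigma\in\GL_n(R)$. We prove that there is an $m$, depending only on $n$, such that each matrix $\sigma^mt_{kl}(a\sigma_{ij})$ $(a\in R,\ i\neq j,\ k\neq l)$ is a product of $m$ $\E_n(R)$-conjugates of $\sigma$. No conjugate of $\sigma^{-1}$ is needed. We deduce a sandwich classification theorem for subsemigroups, and we determine the commutative rings for which $\E_n(R)$ has a nontrivial bi-invariant partial order and those for which it has finite covering number.
\end{abstract}

\section{Introduction}

In 1998, D.\ Witte \cite{witte} showed that if $K$ is a field, $n\geq3$ and $\sigma\in\SL_n(K)$ is not scalar, then every element of $\SL_n(K)$ is a product of matrices similar to $\sigma$. The point of this statement is that $\sigma^{-1}$ is not used. The number of factors needed in such products is measured by the \emph{covering number}, which has been studied over fields \cite{lev} and over local rings \cite{gordeev-saxl}. Over other rings the first problem is whether inverses can be avoided at all. In other words, one asks when a conjugation-invariant subsemigroup is a subgroup, or whether the group has a bi-invariant partial order. For arithmetic groups this problem is raised in \cite{morris-talk}. Here we solve it for the elementary group $\E_n(R)$, $n\geq 3$, over an arbitrary commutative ring $R$. We know of no earlier treatment in this generality.

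For subgroups the answer is the Sandwich Classification Theorem of H.\ Bass \cite{bass}, J.\ Wilson \cite{wilson} and I.\ Golubchik \cite{golubchik}: a subgroup $H\subseteq\GL_n(R)$ which is normalised by $\E_n(R)$ satisfies $\E_n(R,I)\subseteq H\subseteq\C_n(R,I)$, where $I$ is the level of $H$. R.\ Preusser \cite{preusser1,preusser2} proved a bounded version, known as \emph{reverse decomposition of unipotents} (RDU). It writes $t_{kl}(a\sigma_{ij})$ as a product of $8$ elementary conjugates of $\sigma$ and $\sigma^{-1}$. These proofs are built from commutators, so they use $\sigma^{-1}$ as often as $\sigma$.

Let $\Cl(\sigma)$ be the set of $\E_n(R)$-conjugates of $\sigma\in\GL_n(R)$ and let $I$ be the level of $\sigma$. Every product of $m$ elements of $\Cl(\sigma)$ lies in the coset $\sigma^m\E_n(R,I)$. Our main result, Theorem \ref{thmmain}, is a converse. It provides a number $m_0$, depending only on $n$, such that
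\[\sigma^mg\in\Cl(\sigma)^m\quad\text{whenever } g\in\E_n(R,I)\text{ and }m\geq m_0\|g\|_I.\]
Here $\|g\|_I$ is the least number of conjugates of elementary transvections of level $I$ whose product is $g$. We draw the following conclusions.
\begin{enumerate}[(a)]
\itemsep0pt
\item The identity is a nonempty product of $\E_n(R)$-conjugates of $\sigma$ if and only if $\sigma$ has finite order modulo $\E_n(R,I)$.
\item Let $S\subseteq \GL_n(R)$ be a subsemigroup which is normalised by $\E_n(R)$ and has finitely generated level $I$. If $S$ is a group modulo $\E_n(R,I)$, then $S$ is a group and $\E_n(R,I)\subseteq S\subseteq\C_n(R,I)$.
\item $\E_n(R)$ has a nontrivial bi-invariant partial order if and only if one of the groups $(\E_n(R)\cap\C_n(R,I))/\E_n(R,I)$ is not a torsion group. This happens, for example, if $R=\Z[x,y]$. No such order is directed.
\item $\E_n(R)$ has finite covering number if and only if it is boundedly generated by elementary transvections. Over $\Z$, and over all rings of stable rank $1$, one has $\Cl(\sigma)^m=\sigma^m\E_n(R,I)$ for all $\sigma$ as soon as $m$ exceeds a bound depending only on $n$.
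\end{enumerate}

Our starting point is the \emph{simultaneous reduction} of \cite{preusser2}. A linear relation between the entries of a row of $\sigma$ yields a pair $(\tau,\sigma\tau^{-1}\sigma^{-1})$, and commutators are applied to both entries of the pair until only a transvection is left. We carry this out in the preorder defined by the conjugates of $\sigma$, for a whole family of matrices $\tau$ at once. The commutators $[\sigma,\tau]$ have the common upper bound $\sigma$, but reduction also needs a common lower bound. We obtain one by choosing the relation so that the pair generates a nilpotent group. Reduction then gives an element $s$ of the semigroup which bounds all transvections of a certain level. Finally we show that $s^N$ differs from a power of $\sigma$ by only $o(N)$ transvections, which allows us to replace $s$ by a power of $\sigma$. We do not obtain an explicit value of $m_0$.

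The last step borrows several known ideas. These are the patching argument of Quillen and Suslin and Suslin's induction on monic polynomials \cite{suslin}, Vaserstein's bounded reduction over polynomial rings \cite{vaserstein-red}, Stepanov's bound on the length of commutators \cite{stepanov}, and the computation of powers of $2\times2$ matrices by Carter, Keller and Paige \cite{morris}. We prove the versions that we need.

Sections 2 and 3 fix the notation and collect the results we quote. In Section 4 we adapt simultaneous reduction to preordered groups, and in Section 5 we estimate lengths of powers. The main theorem is proved in Section 6. Section 7 contains (a)--(c) and Section 8 contains (d). We close with some open problems.

\section{Notation}

For elements $g,h$ of a group we write $g^h=h^{-1}gh$ and $[g,h]=ghg^{-1}h^{-1}$. Semigroups are nonempty. We often use the identity
\begin{equation}\label{eqcollect}
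\alpha_1\beta_1\cdots\alpha_L\beta_L=\tilde\alpha_1\cdots\tilde\alpha_L\,\beta_1\cdots\beta_L,\quad\text{where }\tilde\alpha_k=\alpha_k^{(\beta_1\cdots\beta_{k-1})^{-1}}.
\end{equation}

All rings are commutative with $1$. The letter $R$ stands for a nonzero ring and $n$ for an integer $\geq3$. The localisation of $R$ at the powers of $s$ is $R_s$. The identity matrix is $e$, the matrix units are $e^{ij}$, and the unit columns are $e_i$. A matrix $\sigma$ has entries $\sigma_{ij}$ and rows $\sigma_{i*}$. The entries and rows of $\sigma^{-1}$ are written $\sigma'_{ij}$ and $\sigma'_{i*}$.

\section{The general linear group and its elementary subgroup}

\begin{definition}
The matrices $t_{ij}(a)=e+ae^{ij}$ $(i\neq j,\ a\in R)$ are the \emph{elementary transvections}. They generate the group $\E_n(R)$. For an ideal $I$, the normal closure in $\E_n(R)$ of the $t_{ij}(a)$ with $a\in I$ is $\E_n(R,I)$. The group $\C_n(R,I)$ consists of the invertible matrices which are scalar modulo $I$, and $\SL_n(R,I)$ of the matrices in $\SL_n(R)$ which are congruent to $e$. The \emph{level} of a matrix, or of a set of matrices, is the smallest ideal $I$ such that $\C_n(R,I)$ contains it.
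\end{definition}

The level of $\sigma$ is generated by the elements $\sigma_{ij}$ and $\sigma_{ii}-\sigma_{jj}$ $(i\neq j)$. We write $\Cl(\sigma)=\{\sigma^h\mid h\in\E_n(R)\}$, and $\Cl(\sigma)^m$ for the set of products of $m$ elements of $\Cl(\sigma)$.

\begin{theorem}[see \cite{bass,suslin,vaserstein}]\label{thmstd}
Let $I$ be an ideal of $R$.
\begin{enumerate}[(i)]
\itemsep0pt
\item $\E_n(R,I)$ is normal in $\GL_n(R)$ and contains $[\C_n(R,I),\E_n(R)]$.
\item $\E_n(R,I^2)$ lies in the group generated by the $t_{ij}(a)$ with $a\in I$.
\item If $R$ has stable rank $1$, for example if $R$ is semilocal, then $\SL_n(R,I)=\E_n(R,I)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{preusser1}, \cite[Section 5]{preusser2}}]\label{thmrdu}
If $\sigma\in\GL_n(R)$, $a\in R$, $i\neq j$ and $k\neq l$, then $t_{kl}(a\sigma_{ij})$ is a product of $8$ elements of $\Cl(\sigma)\cup\Cl(\sigma^{-1})$.
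\end{theorem}

\begin{lemma}\label{lemclass}
Let $\sigma\in\GL_n(R)$ have level $I$. Then $\Cl(\sigma)$ is normalised by $\sigma$, and $\Cl(\sigma)^m\subseteq\sigma^m\E_n(R,I)$. Moreover, $I$ is generated by finitely many nondiagonal entries of elements of $\Cl(\sigma)$.
\end{lemma}
\begin{proof}
The first two claims follow from Theorem \ref{thmstd}(i). For the last one, note that $\sigma^{t_{ji}(-1)}$ has the entry $\sigma_{ii}-\sigma_{jj}+\sigma_{ji}-\sigma_{ij}$ at position $(j,i)$.
\end{proof}

\begin{definition}
An \emph{$I$-transvection} is a matrix $t_{ij}(a)^\rho$ with $a\in I$ and $\rho\in\GL_n(R)$. For $g\in\E_n(R,I)$, let $\|g\|_I$ be the least number of $I$-transvections whose product is $g$. We abbreviate $\|g\|_R$ to $\|g\|$.
\end{definition}

The function $\|\cdot\|_I$ is subadditive and invariant under conjugation by $\GL_n(R)$. It does not increase under a ring homomorphism which maps one ideal into the other.

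\begin{lemma}\label{lemc}
There is a $c\in\N$, depending only on $n$, such that the following holds for all $\rho\in\GL_n(R)$, $y,z\in R$ and $i\neq j$.
\begin{enumerate}[(i)]
\itemsep0pt
\item $t_{ij}(y)^\rho$ is a product of $c$ $\E_n(R)$-conjugates of elementary transvections with entries in $yR$.
\item $t_{ij}(yz)^\rho$ is a product of $c$ elementary transvections with entries in $yR+zR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem \ref{thmstd}(i),(ii) over the ring generated by a generic invertible matrix $\rho$ and indeterminates $y,z$. Then specialise.
\end{proof}

The letter $c$ keeps this meaning. Taking $z=1$ we see that any $g\in\E_n(R)$ is a product of $c\|g\|$ elementary transvections.

Let $W$ be the finite group of signed permutation matrices in $\SL_n(\Z)$ and $D$ its diagonal subgroup. Both act by conjugation through their images in $\E_n(R)$. Conjugation by $W$ permutes the nondiagonal positions transitively, up to signs.

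\begin{lemma}\label{lemaverage}
If $g\in\C_n(R,I)$, then $\prod_{w\in W}g^w\in\C_n(R,I^2)$, for any order of the factors.
\end{lemma}
\begin{proof}
Write $g=ae+X$ with all entries of $X$ in $I$. Modulo $I^2$ the product equals $a^{|W|}e+a^{|W|-1}\sum_wX^w$. Each integer matrix $\sum_w(e^{ij})^w$ commutes with $W$ and is therefore scalar. Hence $\sum_wX^w$ is scalar.
\end{proof}

\section{The key results}
\subsection{Simultaneous reduction in preordered groups}

In this subsection $G$ is a group and $S$ a \emph{normal submonoid}, that is, a conjugation-invariant subsemigroup containing $e$. We write $x\leq y$ if $x^{-1}y\in S$. This is a preorder which is invariant under left and right multiplication. In particular, inequalities can be multiplied and conjugated.

\begin{definition}
A subset $Y\subseteq G$ is \emph{bounded above} if there is an $s\in S$ such that $y\leq s$ for all $y\in Y$. It is \emph{bounded} if both $Y$ and $Y^{-1}$ are bounded above. The same words are used for families of elements.
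\end{definition}

Both properties are preserved by finite unions, by finite products, and by conjugation with a \emph{fixed} element of $G$.

Following \cite{preusser2} we write $(a,b)\xrightarrow{g}(a',b')$ if $a'=[a^{-1},g]$ and $b'=[g,b]$.

\begin{lemma}\label{lemredux}
Let $g\in G$ and suppose that $(a_r,b_r)\xrightarrow{g}(a'_r,b'_r)$ for all $r$ in some index set. If the family $(a_rb_r)$ is bounded and $a_r$ commutes with $a'_rb'_r$ for all $r$, then the family $(a'_rb'_r)$ is bounded.
\end{lemma}
\begin{proof}
One has $a'_rb'_r=[g,a_rb_r]^{a_r}$. By the commutation hypothesis,
\[a'_rb'_r=[g,a_rb_r]=(a_rb_r)^{g^{-1}}(a_rb_r)^{-1}.\]
This is a product of two bounded families.
\end{proof}

\subsection{Application to general linear groups}

In this subsection $G$ is a group with $\E_n(R)\subseteq G\subseteq\GL_n(R)$ and $S$ is a normal submonoid of $G$. Let $B$ be the set of all $b\in R$ such that $\{t_{kl}(rb)\mid r\in R\}$ is bounded. Conjugation by $W$ shows that $B$ does not depend on $(k,l)$. Clearly $B$ is an ideal.

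\begin{proposition}\label{propkey}
Let $\sigma\in S$ and let $x\in R^n$ be a column such that $x_1=0$ and $\sigma_{1*}x=0$. Then $\sigma_{1j}x_i\in B$ for all $i,j\geq2$.
\end{proposition}
\begin{proof}
For a column $v$ with $v_1=0$ set $u(v):=e+ve_{1*}$. Then $u(v)u(v')=u(v+v')$. If $b\in\GL_n(R)$ has first row $e_{1*}$, then $bu(v)b^{-1}=u(bv)$. For $r\in R$ set
\[w:=\sigma x,\qquad\tau_r:=u(rx),\qquad b_r:=\sigma\tau_r\sigma^{-1}=e+rw\sigma'_{1*}.\]
As $w_1=0$, the matrix $b_r$ has first row $e_{1*}$. Hence
\begin{equation}\label{eqcomm}
[b_r,u(v)]=u\big(r(\sigma'_{1*}v)w\big).
\end{equation}

\noindent{\bf Step 1} We show that the family $F_r:=[\sigma,\tau_r]=b_r\tau_{-r}$ is bounded. Since $F_r$ is the product of $\sigma$ and a conjugate of $\sigma^{-1}$, we have $F_r\leq\sigma$. Therefore the family
\[z_r:=F_rF_{-r}=[b_r,\tau_{-r}]=u\big({-r^2}(\sigma'_{1*}x)w\big)\]
is bounded above. As $n\geq3$, the character $d\mapsto d_{11}d_{kk}$ of $D$ is nontrivial for every $k\geq 2$. It follows that $\prod_{d\in D}u(v)^d=e$ for all $v$. Hence the family $z_r^{-1}=\prod_{d\neq e}z_r^d$ is bounded above, and so is the family $F_r^{-1}=F_{-r}z_r^{-1}$.

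\noindent{\bf Step 2} Let $k,p\geq2$ and choose $l\notin\{1,p\}$. By \eqref{eqcomm},
\[(\tau_r,b_{-r})\xrightarrow{t_{k1}(1)}\big(e,u(r\sigma'_{1k}w)\big)\xrightarrow{t_{lp}(1)}\big(e,t_{l1}(r\sigma'_{1k}w_p)\big).\]
The family $\tau_rb_{-r}=F_r^{-1}$ is bounded by Step 1, and $\tau_r$ commutes with every $u(v)$. Two applications of Lemma \ref{lemredux} give $\sigma'_{1k}w_p\in B$.

\noindent{\bf Step 3} Since $x=\sigma^{-1}w$, we have $x_i\in(w_2,\dots,w_n)$. Modulo the ideal $(\sigma'_{12},\dots,\sigma'_{1n})$, the equation $\sigma'_{1*}\sigma=e_{1*}$ says that $\sigma'_{11}$ is a unit and that $\sigma'_{11}\sigma_{1j}=0$. So $\sigma_{1j}$ lies in this ideal. Thus $\sigma_{1j}x_i\in B$.
\end{proof}

\begin{corollary}\label{corkey}
Let $a_1,\dots,a_q$ be nondiagonal entries of elements of $S$ and let $J:=(a_1^4,\dots,a_q^4)$. Then the set of all $J$-transvections is bounded.
\end{corollary}
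\begin{proof}
Let $\sigma\in S$. Proposition \ref{propkey} with $x=\sigma_{12}e_3-\sigma_{13}e_2$ shows that $\sigma_{12}^2\in B$. Conjugating $\sigma$ by $W$ we get $a_\nu^2\in B$ for all $\nu$. A $J$-transvection has the form $\prod_\nu t_{ij}(r_\nu a_\nu^2\cdot a_\nu^2)^\rho$. By Lemma \ref{lemc}(ii), the $\nu$-th factor is a product of $c$ elementary transvections with entries in $a_\nu^2R$. These range over a bounded set.
\end{proof}

\section{Lengths of powers}

The aim of this section is Theorem \ref{thmpower}. For $g\in\E_n(R)$ set $\lambda(g):=\lim_{N\to\infty}\|g^N\|/N$. The limit exists by subadditivity. By \eqref{eqcollect},
\begin{equation}\label{eqlambda}
\lambda(g^k)=k\lambda(g),\qquad\lambda(\alpha g\beta)\leq\lambda(g)+\|\alpha\|+\|\beta\|
\end{equation}
for $k\in\N$ and $\alpha,\beta\in\E_n(R)$.

\subsection{Patching}

\begin{lemma}\label{lempatch}
Let $R$ be a domain and let $s_1,\dots,s_q$ be nonzero elements generating the unit ideal. Let $\gamma\in\E_n(R[T])$ and suppose that $\|\gamma\|\leq L$ over each of the rings $R_{s_\nu}[T]$. Then $\|\gamma(1)\gamma(0)^{-1}\|\leq qc^2L$ over $R$.
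\end{lemma}
\begin{proof}
Let $s=s_\nu$ and write $\gamma$ as a product of $cL$ elementary transvections over $R_s[T]$. Let $X,Y,Z$ be indeterminates. By \eqref{eqcollect}, $\gamma(X+Y^2Z)\gamma(X)^{-1}$ is a product of $cL$ conjugates of elementary transvections whose entries are divisible by $Y^2$. By Lemma \ref{lemc}(ii) it is a product of $c^2L$ elementary transvections with entries in $YR_s[X,Y,Z]$. If we substitute $Y=s^m$ with $m$ large, then all these entries lie in $R[X,Z]$. Hence
\[\|\gamma(a)\gamma(b)^{-1}\|\leq c^2L\quad\text{for all }a,b\in R\text{ with }a\equiv b\bmod s^{2m}.\]
Choose one $m$ which works for all $\nu$, and write $1=\sum_\nu r_\nu s_\nu^{2m}$. Now apply the inequality to consecutive partial sums.
\end{proof}

\begin{lemma}\label{lemsplit}
Let $R=R_0[y_1,\dots,y_d]$ be a polynomial ring and $I=(y_1,\dots,y_d)$. Then $\|g\|_I\leq c\|g\|$ for all $g\in\E_n(R,I)$.
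\end{lemma}
\begin{proof}
Write $g$ as a product of $c\|g\|$ factors $t_{i_kj_k}(a_k)t_{i_kj_k}(b_k)$ with $a_k\in I$ and $b_k\in R_0$. Reduction modulo $I$ shows that $\prod_kt_{i_kj_k}(b_k)=e$. Now use \eqref{eqcollect}.
\end{proof}

For any $R$ and $I$, each element of $\E_n(R,I)$ is a specialisation of a matrix
\begin{equation}\label{eqgeneric}
\tilde g=\prod_kt_{i_kj_k}(y_k)^{\rho_k},
\end{equation}
where the $y_k$ are indeterminates which are mapped into $I$, and the $\rho_k$ are products of elementary transvections whose entries are further indeterminates.

\begin{lemma}[cf.\ \cite{stepanov}]\label{lemstep}
There is an $L$, depending only on $n$, such that $\|[\xi,g]\|_I\leq L$ for all $\xi\in\SL_n(R)$ and $g\in\E_n(R,I)$.
\end{lemma}
\begin{proof}
Let $\xi$ be the generic matrix over the coordinate ring $A$ of $\SL_n$ over $\Z$, which is a domain. By Theorem \ref{thmstd}(iii), $\xi$ is elementary over every local ring of $A$. So there are nonzero $s_1,\dots,s_q\in A$ generating the unit ideal and an $L_0$ such that $\|\xi\|\leq L_0$ over each $A_{s_\nu}$. These data depend only on $n$.

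Adjoin to $A$ the indeterminates occurring in \eqref{eqgeneric}, and let $\tilde g(T)$ arise from $\tilde g$ by replacing each $y_k$ by $Ty_k$. After inverting $s_\nu$, the matrix $\gamma=[\xi,\tilde g(T)]$ satisfies $\|\gamma\|\leq2L_0$. Moreover $\gamma(0)=e$. By Lemmas \ref{lempatch} and \ref{lemsplit}, $\|[\xi,\tilde g]\|_{(y_1,y_2,\dots)}\leq2qc^3L_0$. Now specialise.
\end{proof}

\subsection{Polynomial rings over semilocal rings}

We call a polynomial in $T$ \emph{good} if its leading coefficient is a unit. In this subsection $R$ is semilocal and $A=R[T]$. We embed $\SL_2(A)$ into $\SL_n(A)$ as a diagonal block.

\begin{lemma}\label{lemsl2}
If $\sigma\in\SL_2(A)\cap\E_n(A)$ and $\sigma_{11}$ is good, then $\lambda(\sigma)=0$.
\end{lemma}
\begin{proof}
Let $\hat A=A^{\N}$ be the ring of sequences, with $A$ embedded diagonally. Call $\sigma\in\SL_2(A)$ \emph{tame} if the sequence $(\sigma^{2N})_{N\in\N}$ lies in $\E_n(\hat A)$. In that case $\|\sigma^{2N}\|$ is bounded. So it suffices to show that $\sigma$ is tame whenever $\sigma_{11}$ is good.

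By Mennicke's theorem \cite[Section 5]{bms}, the class in $\SL_n(\hat A)/\E_n(\hat A)$ of a matrix in $\SL_2(\hat A)$ depends only on its first row $(a,b)$, and this class $\ms(a,b)$ satisfies $\ms(a,bb')=\ms(a,b)\ms(a,b')$. It is unchanged if a multiple of one argument is added to the other. Hence it is trivial if one argument is a unit, it is symmetric, and it is also multiplicative in the first argument.

\noindent{\bf Step 1} Let $\sigma\in\SL_2(A)$ have first row $(a,b)$ and characteristic polynomial $\chi$. Write $X^N\equiv f_N+h_NX\bmod\chi$, so that $\sigma^N=f_Ne+h_N\sigma$. Since $b$ divides $\chi(a)$, we have $f_N+h_Na\equiv a^N\bmod b$. Since $\det\sigma^N=1$, we have $f_N^2\equiv1\bmod h_N$. Set $f=(f_N)$, $h=(h_N)$ and $\hat a=(a^N)$. The class of the sequence $(\sigma^N)$ is
\[\ms(f+ha,hb)=\ms(f+ha,h)\ms(f+ha,b)=\ms(f,h)\ms(\hat a,b).\]
The two factors commute, and $\ms(f,h)^2=\ms(f^2,h)=1$. Thus
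\[\sigma\text{ is tame}\quad\Leftrightarrow\quad\ms(\hat a^2,b)=1.\]

So tameness depends only on the first row, and we may speak of tame rows. A row $(a,b)$ is tame if $a$ is a unit. If $(a,b)$ and $(a',b)$ are tame, then so is $(aa',b)$. Furthermore, tameness is preserved by left multiplication with $t_{21}(*)$ and, by its definition, by conjugation in $\SL_2(A)$. Hence it is preserved by all elementary row and column operations.

\noindent{\bf Step 2} We use induction on $\delta=\deg\sigma_{11}$. The case $\delta=0$ is settled. Let $\delta\geq1$. By division with remainder we may assume that $\sigma_{12}$ and $\sigma_{21}$ have degree less than $\delta$. As $\det\sigma=1$, the same is then true for $\sigma_{22}$. Since $R$ has stable rank $1$, there is an $r\in R$ such that $\sigma_{12}(0)+r\sigma_{22}(0)$ is a unit. Add $r$ times the second row to the first. The new first row $(a,b)$ has $a$ good of degree $\delta$, $\deg b<\delta$, and $b(0)$ a unit.

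Subtracting a constant multiple of $b$ from $a$ we obtain a row $(Ta_1,b)$ with $a_1$ good of degree $\delta-1$. The row $(a_1,b)$ is tame by induction. The row $(T,b)$ is tame because column operations turn it into $(T,b(0))$ and then into $(1,b(0))$. Hence $(Ta_1,b)$ is tame.
\end{proof}

\begin{lemma}\label{lemreduce}
There is a $c'$, depending only on $n$, with the following property. If all leading principal minors of $\gamma\in\SL_n(A)$ are good, then at most $c'$ elementary row and column operations transform $\gamma$ into $\diag(1,\dots,1,\sigma)$, where $\sigma\in\SL_2(A)$ and $\sigma_{11}$ is good.
\end{lemma}
\begin{proof}
It suffices to lower the size $m\geq3$ of the matrix by one while keeping the hypothesis. Let $f_1=\gamma_{11},f_2,\dots,f_m$ be the leading principal minors. Adding a multiple of a row or column to a later one changes none of them. Adding $p$ times column $j+1$ to column $j$ changes only $f_j$. It replaces $f_j$ by $f_j+pf_j^*$, where $f_j^*$ is the minor with rows $1,\dots,j$ and columns $1,\dots,j-1,j+1$.

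Let $j\geq2$ and $p\in A$. First add $f_1T^M$ times column $j$ to column $j+1$. For large $M$ this makes $f_j^*$ good. Then add $p+f_1T^{M'}$ times column $j+1$ to column $j$. For large $M'$ the new $f_j$ is good. Modulo $f_1$ we have simply added $p$ times column $j+1$ to column $j$. Thus every elementary operation between adjacent columns among the columns $2,\dots,m$ can be carried out modulo $f_1$ by at most two operations which preserve $f_1$ and the hypothesis. An operation between any two of these columns is a composite of boundedly many adjacent ones.

The ring $A/f_1A$ is finite over $R$, so it is semilocal or zero. The row $(\gamma_{12},\dots,\gamma_{1m})$ is unimodular over it and has length at least $2$. Hence boundedly many operations achieve $\gamma_{12}\equiv1\bmod f_1$. Add a multiple of the first column to the second to get $\gamma_{12}=1$. Next add $1-f_1$ times the second column to the first. Now $\gamma_{11}=1$, and we clear the first row and column. The result is $\diag(1,\gamma')$, and the leading principal minors of $\gamma'$ are the good polynomials $f_2,\dots,f_m$.
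\end{proof}

\subsection{Arbitrary commutative rings}

\begin{lemma}\label{lempath}
For any $g\in\E_n(R)$ there is a $\gamma\in\E_n(R[T])$ such that $\gamma(0)=e$, $\gamma(1)=g$, and all leading principal minors of all $\gamma^k$ $(k\in\N)$ are good.
\end{lemma}
\begin{proof}
Write $g=\prod_kt_{i_kj_k}(x_k)$ and set
\[\gamma_1:=\prod_kt_{i_kj_k}(x_kT+T^{M_k}-T).\]
Right multiplication by $t_{ij}(p)$ either preserves a minor $\mu$ or replaces it by $\mu\pm p\mu'$, where $\mu'$ is another minor. So we can choose $M_1,M_2,\dots\geq2$ successively in such a way that every minor of every partial product is zero or good. We have $\gamma_1(0)=e$ and $\gamma_1(1)=g$. In particular, all principal minors of $\gamma_1$ are nonzero and hence good.

Let $M\geq2$ exceed the degrees of all minors of $\gamma_1$. Set
\[Y:=T^M-T,\qquad U:=e+\sum_{i<n}Y^{n-i}e^{i,i+1},\qquad\gamma:=U\gamma_1U^t.\]
Then $\gamma(0)=e$ and $\gamma(1)=g$. Fix $j<n$ and let $\delta=\sum_{i\leq j}(n-i)$. The minor of $U$ with rows $1,\dots,j$ and columns $2,\dots,j+1$ equals $Y^\delta$. Every other $j\times j$ minor of $U$ has degree less than $\delta$ in $Y$. By the Cauchy--Binet formula, the leading principal $j\times j$ minor of $\gamma$ is good of degree at least $2M\delta$, while all other $j\times j$ minors of $\gamma$ have degree less than $2M\delta$. So the top left entry of $\bigwedge^j\gamma$ is good and has larger degree than all other entries. This property passes to the powers of $\bigwedge^j\gamma$.
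\end{proof}

\begin{proposition}\label{proppower}
If $g\in\E_n(R,I)$, then $\|g^N\|_I=o(N)$.
\end{proposition}
\begin{proof}
By \eqref{eqgeneric} and Lemma \ref{lemsplit} it suffices to show that $\lambda(g)=0$ for $g\in\E_n(R)$, where $R=\Z[x_1,\dots,x_d]$. Choose $\gamma$ as in Lemma \ref{lempath}, and let $\varepsilon>0$.

Let $\Sigma$ be a nonempty finite set of prime ideals and $R_\Sigma$ the corresponding semilocalisation. Over $R_\Sigma[T]$, Lemmas \ref{lemsl2} and \ref{lemreduce} together with \eqref{eqlambda} give $k\lambda(\gamma)=\lambda(\gamma^k)\leq c'$ for all $k$. Hence $\lambda(\gamma)=0$ over this ring, and $\|\gamma^N\|<\varepsilon N$ for some $N$. Only finitely many denominators occur in the corresponding factorisation. So there is an $s\in R$, lying in no member of $\Sigma$, such that $\lambda(\gamma)<\varepsilon$ over $R_s[T]$.

Choose such elements $s_1,s_2,\dots$ successively, taking for $\Sigma$ the set of minimal primes of the ideal generated by the previous ones. The height of this ideal increases at each step and $\dim R=d+1$. So we reach the unit ideal after at most $d+2$ steps. For all large $N$ we have $\|\gamma^N\|\leq\varepsilon N$ over each $R_{s_\nu}[T]$. Lemma \ref{lempatch} yields $\lambda(g)\leq(d+2)c^2\varepsilon$. Thus $\lambda(g)=0$.
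\end{proof}

\begin{theorem}\label{thmpower}
If $\rho\in\GL_n(R)$ and $g\in\E_n(R,I)$, then $\|\rho^{-N}(\rho g)^N\|_I=o(N)$.
\end{theorem}
\begin{proof}
The sequence $u_N:=\|\rho^{-N}(\rho g)^N\|_I$ is subadditive, so $u_N/N$ has a limit $u$. Let $k$ be a positive multiple of $n$. Then $\xi:=\rho^k$ is a scalar multiple of a matrix in $\SL_n(R)$. Write $(\rho g)^k=\xi h$ with $h\in\E_n(R,I)$. We have
\[\xi^{-N}(\xi h)^N=h^{\xi^{N-1}}\cdots h^\xi h\qquad\text{and}\qquad h^{\xi^j}=[\xi^{-j},h]h.\]
By \eqref{eqcollect} and Lemma \ref{lemstep}, $u_{kN}\leq LN+\|h^N\|_I$. Proposition \ref{proppower} now gives $ku\leq L$. As $k$ can be arbitrarily large, $u=0$.
\end{proof}

\begin{corollary}\label{corabsorb}
Let $\E_n(R)\subseteq G\subseteq\GL_n(R)$, let $S$ be a normal submonoid of $G$, and let $\rho\in G$. Suppose that $s\in S\cap\rho\E_n(R,I)$ is an upper bound for all $I$-transvections. Then $s\leq\rho^N$ for all large $N$.
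\end{corollary}
\begin{proof}
For large $N$, Theorem \ref{thmpower} shows that $\rho^{-N}s^N$ is a product of $N-1$ $I$-transvections. Hence $s^N\leq\rho^Ns^{N-1}$. Now cancel $s^{N-1}$.
\end{proof}

\section{RDU without inverses}

\begin{proposition}\label{propmain}
Let $\sigma\in\GL_n(R)$ have level $I$ and let $g\in\E_n(R,I)$. Then $\sigma^mg$ lies in the monoid generated by $\Cl(\sigma)$ for some $m\in\N$.
\end{proposition}
\begin{proof}
Let $S$ be this monoid and $G:=\langle\sigma\rangle\E_n(R)$. By Lemma \ref{lemclass}, $S$ is normal in $G$, and $I=(a_1,\dots,a_q)$ for some nondiagonal entries $a_\nu$ of elements of $\Cl(\sigma)$. By Lemma \ref{lemc}(i) and Theorem \ref{thmrdu},
\begin{equation}\label{eqrdu}
\text{every $I$-transvection is a product of $8qc$ elements of }\Cl(\sigma)\cup\Cl(\sigma^{-1}).
\end{equation}
Set $J:=(a_1^4,\dots,a_q^4)$, so that $I^{4q}\subseteq J$. We write $\leq$ for the preorder defined by $S$ and $\preceq$ for the preorder defined by the larger normal submonoid $S\E_n(R,J)$.

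\noindent{\bf Step 1} We show that for every $s\in S$ there is a $k\in\N$ such that $s\preceq\sigma^k$. Apply Lemma \ref{lemaverage} repeatedly, starting with $\sigma$ and always putting the factor with $w=e$ first. This gives an element $z\in\sigma S\cap\C_n(R,J)$. By Theorem \ref{thmstd}(i), $z^h\equiv z$ modulo $\E_n(R,J)$ for all $h\in\E_n(R)$. Hence
\[\sigma^h\leq z^h\preceq z\qquad\text{and}\qquad(\sigma^{-1})^h\leq e\leq z.\]
By \eqref{eqrdu}, every $I$-transvection is $\preceq z^{8qc}$. By Lemma \ref{lemclass}, $z^{8qc}\in\sigma^l\E_n(R,I)$ for some $l\in\N$. Corollary \ref{corabsorb}, applied to $\preceq$, shows that $z^{8qc}\preceq\sigma^{lN}$ for some $N$. Thus every element of $\Cl(\sigma)$ is $\preceq\sigma^{lN}$, and the claim follows.

\noindent{\bf Step 2} By \eqref{eqrdu}, $g^{-1}$ is a product of conjugates of $\sigma$ and $\sigma^{-1}$. Omitting the conjugates of $\sigma^{-1}$ we obtain an $s_0\in S$ with $g^{-1}\leq s_0$. By Corollary \ref{corkey} there is an $s_1\in S$ such that every $J$-transvection is $\leq s_1$. By Step 1, $s_0s_1\preceq\sigma^k$ for some $k\in\N$. This means that there is an $s_2\in S$ with
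\[s:=s_0s_1s_2\in\sigma^k\E_n(R,J).\]
As $s_1\leq s$, Corollary \ref{corabsorb} applies to $\leq$ and the ideal $J$. It gives $g^{-1}\leq s\leq\sigma^{m}$ for some $m\in\N$. Hence $g\sigma^m\in S$, and by conjugation $\sigma^mg\in S$.
\end{proof}

\begin{theorem}\label{thmmain}
There is an $m_0\in\N$, depending only on $n$, such that the following holds for every commutative ring $R$ and every $\sigma\in\GL_n(R)$, where $I$ denotes the level of $\sigma$.
\begin{enumerate}[(i)]
\itemsep0pt
\item If $t$ is an $I$-transvection, then $\sigma^{m_0}t$ is a product of $m_0$ $\E_n(R)$-conjugates of $\sigma$. This applies in particular to $t_{kl}(a\sigma_{ij})$ and $t_{kl}(a(\sigma_{ii}-\sigma_{jj}))$, where $a\in R$, $i\neq j$ and $k\neq l$.
\item If $g\in\E_n(R,I)$ and $m\geq m_0\|g\|_I$, then $\sigma^mg\in\Cl(\sigma)^m$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}[(i)]
\item Consider the ring generated over $\Z$ by two generic invertible matrices $\sigma,\rho$ and indeterminates $a_{ij},b_{ij}$ $(i\neq j)$. Set
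\[t:=t_{12}\Big(\sum_{i\neq j}\big(a_{ij}\sigma_{ij}+b_{ij}(\sigma_{ii}-\sigma_{jj})\big)\Big)^\rho.\]
By Proposition \ref{propmain} there are $m_0\geq1$ and $k\geq0$ such that $\sigma^{m_0}t\in\Cl(\sigma)^k$. Since $\det\sigma$ is not a root of unity, $k=m_0$. Every pair $(\sigma,t)$ as in (i) is a specialisation of this generic pair.
\item Set $P_m:=\sigma^{-m}\Cl(\sigma)^m$. Since $\sigma$ normalises $\Cl(\sigma)$, we have $P_mP_k\subseteq P_{m+k}$. Moreover, $e\in P_1$, and $P_{m_0}$ contains all $I$-transvections by (i). Hence $g\in P_m$.\qedhere
\end{enumerate}
\end{proof}

\section{Normal subsemigroups and partial orders}

\begin{theorem}\label{thmtorsion}
Let $\sigma\in\GL_n(R)$ have level $I$. The following are equivalent.
\begin{enumerate}[(i)]
\itemsep0pt
\item $e\in\Cl(\sigma)^m$ for some $m\in\N$.
\item $\sigma$ has finite order modulo $\E_n(R,I)$.
\item The semigroup generated by $\Cl(\sigma)$ is the group $\langle\sigma\rangle\E_n(R,I)$.
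\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Lemma \ref{lemclass}. Suppose that $\sigma^k\in\E_n(R,I)$ with $k\in\N$, and let $g\in\E_n(R,I)$. By Proposition \ref{proppower} we have $kN\geq m_0\|\sigma^{-kN}g\|_I$ for large $N$. Theorem \ref{thmmain}(ii) shows that $g=\sigma^{kN}(\sigma^{-kN}g)\in\Cl(\sigma)^{kN}$. So the semigroup contains $\E_n(R,I)$ and $\sigma$. In view of (ii) and Lemma \ref{lemclass}, this proves (iii).
\end{proof}

\begin{theorem}[Sandwich classification for semigroups]\label{thmsandwich}
Let $S$ be a subsemigroup of $\GL_n(R)$ which is normalised by $\E_n(R)$. Suppose that its level $I$ is finitely generated. Then $S$ is a group if and only if its image in $\GL_n(R)/\E_n(R,I)$ is a group. In this case
\[\E_n(R,I)\subseteq S\subseteq\C_n(R,I).\]
\end{theorem}
\begin{proof}
Suppose that the image is a group. It suffices to prove that $S_0:=S\cap\E_n(R,I)$ equals $\E_n(R,I)$, for then $S$ is the full preimage of its image.

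\noindent{\bf Step 1} We show that the level $K$ of $S_0$ equals $I$. Let $\sigma\in S$ and choose $s\in S$ with $\sigma s\in S_0$. By Lemma \ref{lemclass}, $\sigma^hs\in S_0$ for all $h\in\E_n(R)$. So $\sigma^h\sigma^{-1}$ is scalar modulo $K$ for all $h$. Therefore $h\mapsto[h,\sigma]$ induces a homomorphism from $\E_n(R)$ to the scalar matrices over $R/K$. It is trivial because $\E_n(R)$ is perfect. Hence $\sigma$ is scalar modulo $K$. Thus $I\subseteq K$, and the other inclusion is clear.

\noindent{\bf Step 2} Choose $\sigma_1,\dots,\sigma_q\in S_0$ whose levels $I_1,\dots,I_q$ add up to $I$. Let $\leq$ be the preorder on $\E_n(R)$ defined by $S_0\cup\{e\}$. By Theorem \ref{thmmain}(i), every $I_\nu$-transvection is $\leq\sigma_\nu^{m_0}$. Hence $s:=\sigma_1^{m_0}\cdots\sigma_q^{m_0}\in S_0$ is an upper bound for all $I$-transvections. Corollary \ref{corabsorb} with $\rho=e$ gives $s\leq e$. It follows that $e\in S_0$ and that $t^{-1}\in S_0$ for every $I$-transvection $t$. Thus $S_0=\E_n(R,I)$.
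\end{proof}

\begin{corollary}\label{cormax}
Every proper normal subsemigroup of $\E_n(R)$ is contained in $\C_n(R,\mathfrak m)$ for some maximal ideal $\mathfrak m$. In particular, the maximal normal subsemigroups of $\E_n(R)$ are subgroups.
\end{corollary}
\begin{proof}
By Theorem \ref{thmsandwich}, a normal subsemigroup of level $R$ equals $\E_n(R)$.
\end{proof}

The bi-invariant partial orders on a group correspond to the normal submonoids $S$ with $S\cap S^{-1}=\{e\}$. The order is \emph{nontrivial} if $S\neq\{e\}$, and it is \emph{directed} if $S$ generates the group.

\begin{theorem}\label{thmorder}
The group $\E_n(R)$ has no directed bi-invariant partial order. Moreover, the following are equivalent.
\begin{enumerate}[(i)]
\itemsep0pt
\item $\E_n(R)$ has no nontrivial bi-invariant partial order.
\item Every normal subsemigroup of $\E_n(R)$ is a subgroup.
\item $(\E_n(R)\cap\C_n(R,I))/\E_n(R,I)$ is a torsion group for every ideal $I$.
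\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Corollary \ref{cormax}. By Theorem \ref{thmtorsion}, (iii) implies (ii), and (ii) clearly implies (i). Suppose that $\sigma\in\E_n(R)\cap\C_n(R,I)$ has infinite order modulo $\E_n(R,I)$. Since $\Cl(\sigma)^m\subseteq\sigma^m\E_n(R,I)$, no nonempty product of conjugates of $\sigma$ equals $e$. So the monoid generated by $\Cl(\sigma)$ defines a nontrivial partial order.
\end{proof}

The next example shows that the hypothesis on the image in Theorem \ref{thmsandwich} cannot be omitted, even for subsemigroups of $\E_n(R)$.

\begin{example}
Let $R=\Z[x,y]$ and $A=R/(x^2,y^2)$. We use some standard facts from \cite{weibel,loday}. The group $K_2(R)=K_2(\Z)$ is finite. Let $F$ be its image in the stable Steinberg group $\St(A)$. Then there is a natural homomorphism $\E_n(R)\to\St(A)/F$. The Steinberg symbol $\{1+x,1+y\}$ is a word in the generators with indices at most $3$, so its class is the image of some $\sigma\in\E_n(R)$.

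The symbol is central. It has infinite order, because the Dennis trace induces a homomorphism $K_2(A)\to\Omega^2_{A/\Z}\otimes_AA/(x,y)=\Z\,dx\wedge dy$ which does not vanish on it. Hence no nonempty product of conjugates of $\sigma$ equals $e$, and $\E_n(\Z[x,y])$ has a nontrivial bi-invariant partial order.
\end{example}

\section{Covering numbers}

\begin{definition}
The \emph{covering number} $\cn(R)\in\N\cup\{\infty\}$ of $\E_n(R)$ is the least $m$ such that $\Cl(\sigma)^m=\E_n(R)$ for all $\sigma$ which normally generate $\E_n(R)$, that is, for all $\sigma\in\E_n(R)$ of level $R$. Furthermore, we set $w(R,I):=\sup\{\|g\|_I\mid g\in\E_n(R,I)\}$.
\end{definition}

\begin{theorem}\label{thmcover}
\begin{enumerate}[(i)]
\itemsep0pt
\item If $\sigma\in\GL_n(R)$ has level $I$ and $m\geq m_0w(R,I)$, then $\Cl(\sigma)^m=\sigma^m\E_n(R,I)$.
\item $w(R,R)\leq\cn(R)\leq m_0w(R,R)$. In particular, $\cn(R)$ is finite if and only if $\E_n(R)$ is boundedly generated by elementary transvections.
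\end{enumerate}
\end{theorem}
\begin{proof}
Assertion (i) follows from Lemma \ref{lemclass} and Theorem \ref{thmmain}(ii). It gives the upper bound in (ii). For the lower bound take $\sigma=t_{12}(1)$. The last statement follows from Lemma \ref{lemc}(ii).
\end{proof}

\begin{corollary}
Suppose that $R$ has stable rank $1$, or that $R$ is a localisation of an order in a number field of degree $k$. Then there is an $M$, depending only on $n$ in the first case and only on $n$ and $k$ in the second, such that
\[\Cl(\sigma)^m=\sigma^m\E_n(R,I)\]
for all $m\geq M$ and all $\sigma\in\GL_n(R)$, where $I$ is the level of $\sigma$.
\end{corollary}
\begin{proof}
We need a bound for $w(R,I)$ with the stated uniformity. In the second case such a bound is a theorem of Carter, Keller and Paige \cite[Corollary 3.13]{morris}. In the first case, suppose that there are rings $R_\nu$ of stable rank $1$ and matrices $g_\nu\in\E_n(R_\nu,I_\nu)$ with $\|g_\nu\|_{I_\nu}\to\infty$. The ring $\prod R_\nu$ has stable rank $1$. By Theorem \ref{thmstd}(iii), the sequence $(g_\nu)$ lies in $\E_n(\prod R_\nu,\prod I_\nu)$. Hence the numbers $\|g_\nu\|_{I_\nu}$ are bounded, a contradiction.
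\end{proof}

On the other hand, $\E_3(\mathbb C[x])$ is not boundedly generated by elementary transvections \cite{vdk}. So its covering number is infinite, although by Theorem \ref{thmtorsion} each conjugacy class of level $\mathbb C[x]$ generates it as a semigroup.

\section{Open problems}

The bound $8$ in Theorem \ref{thmrdu} does not depend on $n$. Our proof gives no such information about $m_0$.

\begin{question}
What is the least $m_0$ for which Theorem \ref{thmmain} holds? Is it bounded independently of $n$?
\end{question}

Finite generation of the level was used in Step 2 of the proof of Theorem \ref{thmsandwich}. It is automatic if $R$ is Noetherian or if $S$ is generated by finitely many classes.

\begin{question}
Does Theorem \ref{thmsandwich} hold for subsemigroups of arbitrary level?
\end{question}

Proposition \ref{propkey} depends on finding a transvection which generates a nilpotent group together with its conjugate by $\sigma$. In $\GL_n(R)$ this amounts to a linear equation. In other classical groups it leads to quadratic ones.

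\begin{question}
For which other Chevalley groups, and for which noncommutative rings, does Theorem \ref{thmmain} have an analogue?
\end{question}

\begin{thebibliography}{99}
\itemsep0pt
\bibitem{bass} H.\ Bass, \emph{K-theory and stable algebra}, Publ.\ Math.\ IH\'ES 22 (1964), 5--60.
\bibitem{bms} H.\ Bass, J.\ Milnor, J.-P.\ Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\geq3)$ and $\mathrm{Sp}_{2n}$ $(n\geq2)$}, Publ.\ Math.\ IH\'ES 33 (1967), 59--137.
\bibitem{golubchik} I.\ Z.\ Golubchik, \emph{On the general linear group over an associative ring}, Uspekhi Mat.\ Nauk 28 (1973), no.\ 3, 179--180.
\bibitem{gordeev-saxl} N.\ Gordeev, J.\ Saxl, \emph{Products of conjugacy classes in Chevalley groups over local rings}, St.\ Petersburg Math.\ J.\ 17 (2006), 285--293.
\bibitem{vdk} W.\ van der Kallen, \emph{$\SL_3(\mathbb C[X])$ does not have bounded word length}, Lecture Notes in Math.\ 966, Springer, 1982, 357--361.
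\bibitem{lev} A.\ Lev, \emph{The covering number of the group $\mathrm{PSL}_n(F)$}, J.\ Algebra 182 (1996), 60--84.
\bibitem{loday} J.-L.\ Loday, \emph{Cyclic homology}, Grundlehren Math.\ Wiss.\ 301, Springer, 1992.
\bibitem{morris} D.\ W.\ Morris, \emph{Bounded generation of $\SL(n,A)$ (after D.\ Carter, G.\ Keller, and E.\ Paige)}, New York J.\ Math.\ 13 (2007), 383--421.
\bibitem{morris-talk} D.\ W.\ Morris, \emph{Survey of invariant orders on arithmetic groups}, lecture slides, Chile, September 2014.
\bibitem{preusser1} R.\ Preusser, \emph{Sandwich classification for $\GL_n(R)$, $\mathrm O_{2n}(R)$ and $\mathrm U_{2n}(R,\Lambda)$ revisited}, J.\ Group Theory 21 (2018), 21--44.
\bibitem{preusser2} R.\ Preusser, \emph{Reverse decomposition of unipotents over noncommutative rings I: General linear groups}, arXiv preprint, December 2019.
\bibitem{stepanov} A.\ Stepanov, \emph{Structure of Chevalley groups over rings via universal localization}, J.\ Algebra 450 (2016), 522--548.
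\bibitem{suslin} A.\ A.\ Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math.\ USSR Izv.\ 11 (1977), 221--238.
\bibitem{vaserstein} L.\ N.\ Vaserstein, \emph{On the normal subgroups of $\GL_n$ over a ring}, Lecture Notes in Math.\ 854, Springer, 1981, 456--465.
\bibitem{vaserstein-red} L.\ N.\ Vaserstein, \emph{Bounded reduction of invertible matrices over polynomial rings by addition operations}, preprint, 2006.
\bibitem{weibel} C.\ Weibel, \emph{The K-book}, Graduate Studies in Math.\ 145, Amer.\ Math.\ Soc., 2013.
\bibitem{wilson} J.\ S.\ Wilson, \emph{The normal and subnormal structure of general linear groups}, Proc.\ Cambridge Philos.\ Soc.\ 71 (1972), 163--177.
\bibitem{witte} D.\ Witte, \emph{Products of similar matrices}, Proc.\ Amer.\ Math.\ Soc.\ 126 (1998), 1005--1015.
\end{thebibliography}

\end{document}
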